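# A short proof of the Hörsch–Szigeti theorem on packing mixed hyperarborescences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörsch and Szigeti characterized the mixed hypergraphs that have $k$ disjoint spanning mixed hyperarborescences, subject to lower and upper bounds on the number of roots at each vertex. We give a short, self-contained proof. One lemma, proved by moving the head of one hyperedge at a time, supplies both the orientation and the roots. The proof uses no matroids, no polyhedra and no uncrossing of subpartitions.

## 1. Introduction

A *mixed hypergraph* $\mathcal F=(V,\mathcal A\cup\mathcal E)$ has a finite nonempty vertex set $V$ and finitely many *edges*. Each edge is a set of at least two vertices, and parallel edges are allowed. An edge in $\mathcal A$, called a *dyperedge*, has one of its vertices designated as its *head*. An edge in $\mathcal E$, called a *hyperedge*, has no head.

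To *trim* an edge is to replace it by an arc $uv$ between two distinct vertices of the edge. For a dyperedge, $v$ must be the head. A *spanning mixed hyperarborescence with root $r$* is a set of edges that can be trimmed to an arborescence with root $r$ and vertex set $V$. The root is part of the data.

A *subpartition* $\mathcal P$ is a possibly empty family of disjoint nonempty subsets of $V$, and $\cup\mathcal P$ is their union. Let $e(\mathcal P)$ be the number of edges that lie inside no member of $\mathcal P$ and are either hyperedges meeting $\cup\mathcal P$ or dyperedges with head in $\cup\mathcal P$. This is the quantity $e_{\mathcal E\cup\mathcal A}(\mathcal P)$ of [11]. We write $\mathbb Z_+=\{0,1,2,\dots\}$ and $m(X)=\sum_{v\in X}m(v)$.

**Theorem 1** (Hörsch and Szigeti [11]). *Let $k\in\mathbb Z_+$ and $f,g:V\to\mathbb Z_+$. Then $\mathcal F$ has $k$ edge-disjoint spanning mixed hyperarborescences, with each vertex $v$ the root of at least $f(v)$ and at most $g(v)$ of them, if and only if $f\le g$ and every subpartition $\mathcal P$ satisfies*

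$$e(\mathcal P)\ \ge\ k(|\mathcal P|-1)+f(V\setminus\cup\mathcal P),\tag{1}$$

$$e(\mathcal P)\ \ge\ k|\mathcal P|-g(\cup\mathcal P).\tag{2}$$

### Known proofs

Theorem 1 is due to Frank [5] and Cai [1] for digraphs, and to Gao and Yang [9] for mixed graphs. I know of four proofs of the general statement.

1. Hörsch and Szigeti [11] use the matroid intersection theorem. They also need the rank formulas for a union of hypergraphic matroids and for a generalized partition matroid.
2. Szigeti [14] proves an extension using the theory of generalized polymatroids.
3. Gao [8] proves an orientation theorem by uncrossing pairs of subpartitions. Combined with a theorem of Szigeti on directed hypergraphs with constrained roots, it gives another extension.
4. Hoppenot and Szigeti [10] unify these extensions and simplify their proofs. They show that $e$ is submodular under uncrossing of subpartitions. They then apply generalized polymatroids and the fixed-root packing theorem for mixed hypergraphs of Fortier et al. [4].

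The last two are the simplest routes I know. Even when specialized to Theorem 1, each uncrosses subpartitions and imports a substantial special case: directed edges with flexible roots in one, mixed edges with fixed roots in the other. All four proofs also rely on Edmonds' arborescence theorem [3] in its hypergraph form, due to Frank, Király and Király [7], or on a result containing it.

### What is new

The contribution is Lemma 2 with its direct proof. Applied once with $g$ and once with $f$, the lemma reduces Theorem 1 to the hypergraph form of Edmonds' theorem. It replaces all the other tools listed above, and it uses submodularity only through the one-line inequality (5).

The new argument is Sections 3 and 4. Section 5 gives Lovász's short proof [13] of Edmonds' theorem, written for hypergraphs, so no outside result is used. Section 6 shows that the same argument also gives Szigeti's extension. The minimum-weight algorithm in [11] is a separate result and is not treated here.

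Several ideas are borrowed. Starting with too many roots, minimizing, and taking maximal tight sets is the plan of Frank's proof of the rooted orientation theorem for undirected graphs (see [5, 6]). That proof reverses directed paths, which is not possible when some heads are prescribed. Smallest tight sets are a standard tool for submodular flows [6]. Considering everything reachable by single exchanges is familiar from proofs of the tree-packing theorem [2], and our moves resemble those of pebble games [12].

## 2. Notation

An *orientation* chooses a head in every hyperedge, while dyperedges keep their heads. An edge then *enters* $X\subseteq V$ if its head is in $X$ and it is not contained in $X$. The number of edges entering $X$ is

$$\rho(X)=\#\{\text{edges with head in }X\}-\#\{\text{edges contained in }X\}.\tag{3}$$

The first count is modular and the second is supermodular, so $\rho$ is submodular.

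For a subpartition $\mathcal P$, the sum $\sum_{X\in\mathcal P}\rho(X)$ counts the edges that lie inside no member of $\mathcal P$ and have their head in $\cup\mathcal P$. Hence

$$e(\mathcal P)\ \ge\ \sum_{X\in\mathcal P}\rho(X),\tag{4}$$

with equality if every hyperedge meeting $\cup\mathcal P$ has its head in $\cup\mathcal P$.

Let $m:V\to\mathbb Z_+$, where we think of $m(v)$ as the number of roots at $v$. An orientation is *good for $m$* if

$$m(X)+\rho(X)\ge k\qquad\text{for every nonempty }X\subseteq V.$$

Call $m$ *feasible* if it has a good orientation. We do not require $m(V)=k$.

Finally, let $b$ be any submodular function that is at least $k$ on all nonempty sets. A nonempty set $X$ is *$b$-tight*, or just *tight*, if $b(X)=k$. If tight sets $X$ and $Y$ intersect, then

$$2k=b(X)+b(Y)\ \ge\ b(X\cap Y)+b(X\cup Y)\ \ge\ 2k,\tag{5}$$

so $X\cap Y$ and $X\cup Y$ are tight. In particular, a vertex that lies in a tight set lies in a unique smallest one.

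## 3. The lemma

**Lemma 2.** *Let $\ell:V\to\mathbb Z_+$, and let $m$ be minimal, in the pointwise order, among the feasible functions with $m\ge\ell$. Then there is a subpartition $\mathcal P$ such that*

$$m(\cup\mathcal P)=k|\mathcal P|-e(\mathcal P)\qquad\text{and}\qquad m=\ell\ \text{ on }V\setminus\cup\mathcal P.$$

*Proof.* In an orientation that is good for $m$, tightness refers to $b=m+\rho$. Call a vertex *free* if it lies in no tight set. If $v$ is not free, let $T(v)$ be the smallest tight set containing $v$.

A *move* takes a hyperedge whose head $w$ is free and makes another of its vertices, $u$, the head.

**Claim.** *After a move, the orientation is still good and $u$ is free. If $v$ is free neither before nor after the move, then $T(v)$ does not change.*

Let $b$ and $b'$ be the functions before and after the move. By (3),

$$b(X)-|X\cap\{w\}|\ =\ b'(X)-|X\cap\{u\}|.$$

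Call this common value $c(X)$. The function $c$ is submodular, and it is at least $k$ on nonempty sets because $w$ was free. So the new orientation is good. The old tight sets are the $c$-tight sets avoiding $w$, and the new tight sets are the $c$-tight sets avoiding $u$. In particular, $u$ is now free. If $v$ lies in a set of each kind, then the smallest $c$-tight set containing $v$ avoids both $w$ and $u$, so it equals $T(v)$ both before and after the move. This proves the claim.

Fix a good orientation $O$. Call an orientation *reachable* if it arises from $O$ by zero or more moves, and let

$$Z=\{v\in V:\ v\text{ is free in no reachable orientation}\}.$$

*(a) We have $m=\ell$ outside $Z$.* A vertex $v\notin Z$ is free in some good orientation. If $m(v)>\ell(v)$, then lowering $m(v)$ by one keeps that orientation good, contrary to the minimality of $m$.

*(b) The set $Z$ has a partition $\mathcal P$ into sets that are tight in $O$.* Let $v\in Z$. By the claim, $T(v)$ is the same set in all reachable orientations. It is tight in all of them, so $T(v)\subseteq Z$. Hence the maximal subsets of $Z$ that are tight in $O$ cover $Z$. They are disjoint by (5).

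*(c) In $O$, every hyperedge meeting $Z$ has its head in $Z$.* Suppose a hyperedge contains $u\in Z$ and has head $w\notin Z$. Follow a sequence of moves from $O$ that makes $w$ free, and stop as soon as $w$ is free. The hyperedge still has head $w$, since only free heads can be moved. Now move its head to $u$. This makes $u$ free, contradicting $u\in Z$.

By (c), equality holds in (4) for $O$ and $\mathcal P$. By (b), therefore,

$$e(\mathcal P)=\sum_{X\in\mathcal P}\rho(X)=k|\mathcal P|-m(Z).$$

Together with (a), this proves the lemma. ∎

## 4. Proof of Theorem 1

We use the following classical statement, which is proved in Section 5.

**Proposition 3** (Edmonds [3]; Frank, Király and Király [7]). *If $m$ is feasible and $m(V)=k$, then $\mathcal F$ has $k$ edge-disjoint spanning mixed hyperarborescences, with each vertex $v$ the root of exactly $m(v)$ of them.*

**Sufficiency.** The function $v\mapsto g(v)+k$ is feasible, so there is a minimal feasible $m\ge g$. Apply Lemma 2 with $\ell=g$. Then $m=g$ outside $\cup\mathcal P$, and (2) gives $m(\cup\mathcal P)\le g(\cup\mathcal P)$. Hence $m=g$, so $g$ is feasible.

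Since $f\le g$, we can now choose a minimal feasible $m\ge f$ that also satisfies $m\le g$. Apply Lemma 2 with $\ell=f$. By (1),

$$m(V)=k|\mathcal P|-e(\mathcal P)+f(V\setminus\cup\mathcal P)\le k.$$

Feasibility gives $m(V)\ge k$, because $\rho(V)=0$. So $m(V)=k$, and Proposition 3 gives the packing.

**Necessity.** Given a packing, let $m(v)$ be the number of its members rooted at $v$. Then $f\le m\le g$ and $m(V)=k$. Trim the members to arborescences. Give each used hyperedge the head of its arc, and orient the other hyperedges arbitrarily.

For every nonempty $X$, each arborescence has its root in $X$ or has an arc entering $X$. So the orientation is good for $m$, and (4) gives

$$e(\mathcal P)\ge k|\mathcal P|-m(\cup\mathcal P).$$

Now (1) follows from $m(\cup\mathcal P)\le k-f(V\setminus\cup\mathcal P)$, and (2) follows from $m(\cup\mathcal P)\le g(\cup\mathcal P)$. ∎

## 5. Proof of Proposition 3

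This is Lovász's argument [13]. Fix a good orientation. Start with $k$ one-vertex arborescences, $m(v)$ of them at each vertex $v$, and grow them one arc at a time.

Let $R_1,\dots,R_k$ be their current vertex sets, and let $\rho$ now count only unused edges. Put $n_i(X)=1$ if $X$ meets $R_i$, and $n_i(X)=0$ otherwise. We maintain

$$b(X):=\rho(X)+n_1(X)+\dots+n_k(X)\ \ge\ k\qquad\text{for every nonempty }X\subseteq V.\tag{6}$$

This holds at the start because the orientation is good. Every summand of $b$ is submodular.

Suppose some $R_i\ne V$. Choose a minimal tight set $X$ meeting both $R_i$ and $V\setminus R_i$. It exists because $V$ is tight. We have $b(X\setminus R_i)\ge b(X)$, although $X\setminus R_i$ meets fewer of the sets $R_j$ than $X$ does. So some unused edge $a$ enters $X\setminus R_i$ but not $X$. Thus $a\subseteq X$, its head $v$ lies in $X\setminus R_i$, and it contains a vertex $u\in R_i$.

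We claim that trimming $a$ to $uv$ and adding this arc to the $i$th arborescence preserves (6). This step lowers $b(Y)$ by at most one, and it does so only if $a$ enters $Y$ and $Y$ already meets $R_i$.

Suppose such a set $Y$ is tight before the step. Since $v\in X\cap Y$, equality holds throughout (5). So $X\cap Y$ is tight, and every summand of $b$ satisfies the submodular inequality for $X,Y$ with equality. For the summand $n_i$, this says that $X\cap Y$ meets $R_i$. The set $X\cap Y$ also contains $v\notin R_i$. Finally, $X\cap Y\ne X$, because $a\subseteq X$ and $a\not\subseteq Y$. This contradicts the minimality of $X$.

So the growth continues until every $R_i$ equals $V$. ∎

The proof of Theorem 1 is now complete.

## 6. Szigeti's extension

The same argument handles arborescences that need not be spanning. Put $g_k(v)=\min\{g(v),k\}$.

**Theorem 4** (Szigeti [14]). *Let $k,\alpha,\beta\in\mathbb Z_+$ and $f,g:V\to\mathbb Z_+$. The following are equivalent.*

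1. *$\mathcal F$ can be trimmed to a digraph with a family of at least $\alpha$ and at most $\beta$ arc-disjoint arborescences, such that each vertex $v$ lies in exactly $k$ of them and is the root of at least $f(v)$ and at most $g(v)$ of them.*
2. *We have $f\le g_k$ and $\alpha\le\min\{\beta,g_k(V)\}$, and every subpartition $\mathcal P$ satisfies*
$$e(\mathcal P)\ge k|\mathcal P|-\min\{\beta-f(V\setminus\cup\mathcal P),\ g_k(\cup\mathcal P)\}.$$

*Proof.* Assume statement 1. The root counts $m$ satisfy $f\le m\le g_k$ and $\alpha\le m(V)\le\beta$. Every nonempty set meets at least $k$ of the arborescences, so $m$ is feasible as in Section 4. Statement 2 now follows from (4).

Assume statement 2. Apply Lemma 2 twice as in Section 4, with $g_k$ in place of $g$. This gives a feasible $m$ with $f\le m\le g_k$ and $m(V)\le\beta$. If $m(V)<\alpha$, raise $m$ until $m(V)=\alpha$, keeping $m\le g_k$. It remains feasible.

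Add a new vertex $s$, with $m(v)$ arcs from $s$ to each $v\in V$. In the enlarged hypergraph, the function equal to $k$ at $s$ and to $0$ elsewhere is feasible. After trimming, Proposition 3 gives $k$ arc-disjoint spanning arborescences rooted at $s$.

Deleting $s$ leaves $k$ branchings on $V$, and each $v$ is a root in at most $m(v)$ of them. Since $m(v)\le k$, we can delete arcs entering $v$ until it is a root in exactly $m(v)$ of them. The components of the resulting branchings form the required family. ∎
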